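\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Calibrable convex bodies and facet breaking]{Calibrable convex bodies and facet breaking in all dimensions}
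\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the convex bodies in $\R^n$ which are calibrable, that is, equal to their own Cheeger set, with respect to an arbitrary convex Wulff shape. No smoothness or symmetry is assumed. The criterion is an inequality between mixed area measures, imposed on the body and on its orthogonal projections.

For a polytope it reduces to one numerical inequality for each face. This decides which facets of a convex polyhedral crystal are calibrable for the crystalline mean curvature flow in any dimension, extending the three-dimensional criterion of Bellettini, Novaga and Paolini. We show that faces of every positive dimension have to be tested.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Giusti \cite{Giusti} says that a smooth convex plane domain minimises the ratio of perimeter to area among its own subsets exactly when the curvature of its boundary nowhere exceeds this ratio. Sets with this minimising property are called calibrable. They govern the existence of capillary surfaces and the explicit solutions of the total variation flow \cite{BCN}. Alter, Caselles and Chambolle \cite{ACC} extended Giusti's criterion to convex bodies of class $C^{1,1}$ in $\R^n$.

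The anisotropic version of this notion is central to the theory of crystals. By a \emph{convex body} we mean a compact convex set with nonempty interior. Fix a convex body $W\subset\R^n$, the Wulff shape, with support function $h_W$. The anisotropic perimeter of a bounded set of finite perimeter is
\begin{equation*}
P_W(E)=\int_{\partial^*E}h_W(\nu_E)\,d\cH^{n-1}.
\end{equation*}
A convex body $K$ is \emph{$W$-calibrable} if it minimises $P_W(E)/|E|$ among its subsets $E$ of positive measure. Equivalently, there is a vector field $z\colon K\to W$ with constant divergence $P_W(K)/|K|$ (Lemma \ref{CalibLem}).

Consider a convex crystal in $\R^{n+1}$ moving by crystalline mean curvature. One of its facets has constant curvature when it is calibrable with respect to the parallel facet of the Wulff shape. Bellettini, Novaga and Paolini \cite{BNP99} discovered that this can fail, in which case the facet breaks or bends. In \cite{BNP01} they found the exact criterion for crystals in $\R^3$. For a convex polygonal facet it is one explicit inequality for each edge. The flow is now known to be well posed in all dimensions \cite{CMNP, GP18} (see \cite{GPsurvey} for a survey), and so one is led to the following question.

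\begin{prob}\label{MainProb}
Let $n\geq 3$ and let $W\subset\R^n$ be a nonsmooth Wulff shape. Find an explicit criterion for a convex body to be $W$-calibrable. In particular, decide which facets of a convex polyhedral crystal in $\R^{n+1}$ are calibrable.
\end{prob}

The closest result we know of is due to Caselles, Chambolle, Moll and Novaga \cite{CCMN}. For centrally symmetric $W$, and under an interior ball condition, they characterise calibrability by an upper bound on the anisotropic mean curvature of $\partial K$. When $W$ is not smooth, however, this curvature is nonlocal. It is defined by a minimisation over vector fields, of the same kind as the problem one started from.

Our first result solves Problem \ref{MainProb} in terms of classical invariants of convex bodies. It computes the quantity
\begin{equation}\label{LambdaDef}
\Lambda_W(K)=\sup\left\{\frac{P_W(K)-P_W(E)}{|K\setminus E|}\,:\,E\subset K,\ |K\setminus E|>0\right\}.
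\end{equation}
Taking $E=\emptyset$ shows that $\Lambda_W(K)\geq P_W(K)/|K|$, and equality holds if and only if $K$ is $W$-calibrable.

Write $S(K_1,\ldots,K_{n-1})$ for the mixed area measure on the unit sphere, and $K[j]$ for $j$ copies of $K$. For $n\geq2$ and $\lambda>0$ we introduce the signed measure
\begin{equation*}
m_\lambda(K)=\lambda\,S(K[n-1])-(n-1)\,S(K[n-2],W).
\end{equation*}
We denote by $K|V$ the orthogonal projection of $K$ to a linear subspace $V$. All notions concerning $K|V$ are understood inside $V$, with Wulff shape $W|V$.

\begin{thm}[Theorem \ref{MainThm}]\label{MainThmIntro}
Let $K,W\subset\R^n$ be arbitrary convex bodies and let $\lambda>0$. Then $\Lambda_W(K)\leq\lambda$ if and only if
\begin{enumerate}
\item[$(i)$] $P_W(K)\leq\lambda|K|$, and
\item[$(ii)$] $m_\lambda(K|V)\geq0$ for every subspace $V\subset\R^n$ with $2\leq\dim V\leq n$.
\end{enumerate}
In particular, $K$ is $W$-calibrable if and only if $(ii)$ holds with $\lambda=P_W(K)/|K|$.
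\end{thm}

\begin{rmk}
Let us compare this with the known statements.
\begin{enumerate}
\item If $K$ and $W$ are smooth and positively curved, then $m_\lambda(K)\geq0$ says that the anisotropic mean curvature of $\partial K$ is at most $\lambda$. The inequalities for proper subspaces follow from this one, and we recover Giusti's form of the criterion.
\item For nonsmooth bodies the inequalities for proper subspaces cannot be omitted, in any dimension $n\geq3$. See Example \ref{SharpExm}.
\item The proof uses the convexity of the largest maximiser of $\lambda|E|-P_W(E)$ inside a convex body. Results of this type are proved in \cite{ACC, CCMN}. We include a direct argument, because the facets of a symmetric Wulff shape need not be symmetric.
\end{enumerate}
\end{rmk}

For polytopes the criterion becomes finite. Say that $W$ is \emph{compatible} with a polytope $K$ if $h_W$ is linear on each normal cone of $K$. Each face $F$ of $K$ then determines a face $W_F$ of $W$, namely the one exposed by any vector in the relative interior of the normal cone of $F$. We allow $F=K$, with $W_K=W$. The face $W_F$ lies in a translate of the affine hull of $F$. If $k=\dim F\geq1$, the \emph{slope} of $F$ is
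\begin{equation*}
\slope(F)=\frac{d}{ds}\Big|_{s=0^+}\log\vol_k(F+sW_F)=\frac{k\,V_k(F[k-1],W_F)}{\vol_k(F)},
\end{equation*}
where $V_k$ is the $k$-dimensional mixed volume. Thus $\slope(K)=P_W(K)/|K|$, while the slope of an edge is a ratio of two lengths.

\begin{thm}[Theorem \ref{PolyThm}]\label{PolyThmIntro}
Let $K\subset\R^n$ be an $n$-dimensional polytope. If $W$ is not compatible with $K$, then $\Lambda_W(K)=\infty$. Otherwise
\begin{equation*}
\Lambda_W(K)=\max_F\slope(F),
\end{equation*}
where $F$ runs over the faces of positive dimension. In this case $K$ is $W$-calibrable if and only if no face has larger slope than $K$.
\end{thm}

This answers the question about crystals.

\begin{thm}[Corollary \ref{FacetCor} and Theorem \ref{ProductThm}]\label{FacetThmIntro}
Let $\cK\subset\R^{n+1}$ be a polytope with the same normal fan as the Wulff shape. A facet $F$ of $\cK$ is calibrable if and only if
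\begin{equation*}
\slope(G)\leq\slope(F)\quad\text{for every face }G\subset F\text{ of positive dimension.}
\end{equation*}
Moreover, let $W\subset\R^n$ be a simple polytope. All polytopes with the normal fan of $W$ are $W$-calibrable if and only if $W$ is affinely equivalent to a product of simplices.
\end{thm}

\begin{exm}
For a crystal in $\R^3$ only the edges of $F$ have to be tested, and we obtain the criterion of \cite{BNP01} for polygonal facets. The facet types that can never fail the test are triangles and parallelograms.
\end{exm}

\begin{rmk}
Theorem \ref{PolyThmIntro} is a Nakai--Moishezon criterion. Suppose that $K$ and $W$ are Delzant polytopes with the same fan, so that they define K\"ahler classes $\chi$ and $\alpha$ on a toric manifold. A $k$-face $F$ corresponds to an invariant subvariety $Y$, and
\begin{equation*}
\slope(F)=k\int_Y\chi^{k-1}\alpha\Big/\int_Y\chi^k.
\end{equation*}
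The strict inequalities $\slope(F)<\slope(K)$ form the numerical criterion for the $J$-equation conjectured by Lejmi and Sz\'ekelyhidi \cite{LS}. It was proved for toric manifolds by Collins and Sz\'ekelyhidi \cite{CS}; see Chen \cite{Chen} for a uniform version on general K\"ahler manifolds. For a solution of the $J$-equation, the transition map between the two moment maps has constant divergence (see Yao \cite{Yao}). So, for Delzant polytopes satisfying strict inequalities, calibrability can be read off from \cite{CS}.

We do not use these existence theorems. However, our induction on the dimension, our ellipticity condition and our continuity argument are counterparts of ideas in \cite{CS}, in Song--Weinkove \cite{SW} and in Demailly--P\u{a}un \cite{DP}, respectively. A general convex body has too few faces for such an induction, and we use projections in their place.
\end{rmk}

Section \ref{MainSec} develops the variational and convex-geometric tools and ends with the proof of Theorem \ref{MainThmIntro}. Section \ref{PolySec} treats polytopes, and Section \ref{FacetSec} contains the application to crystals.

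\section{Main result on convex bodies}\label{MainSec}

This Section proves Theorem \ref{MainThmIntro}, together with a third equivalent condition. We refer to \cite{Maggi} for sets of finite perimeter and to \cite{Schneider} for convex bodies. The Euclidean unit ball is denoted by $B$.

\subsection{Maximal sets}

The sets to which we apply $P_W$ are bounded and of finite perimeter, and inclusions between them are understood up to null sets. Translating $W$ does not change $P_W$, so we assume $0\in\inte W$. Then $P_W$ is comparable to the usual perimeter, is lower semicontinuous in $L^1$, and satisfies
\begin{equation}\label{Submod}
P_W(E\cup F)+P_W(E\cap F)\leq P_W(E)+P_W(F).
\end{equation}
If $u$ is a mollification of $1_E$, Jensen's inequality gives
\begin{equation}\label{Mollify}
\int h_W(-\nabla u)\leq P_W(E).
\end{equation}

The following duality is well known. We recall the proof since $W$ is not assumed to be symmetric.

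\begin{lemma}\label{CalibLem}
Let $K$ be a convex body and put $\lambda=P_W(K)/|K|$. Then $K$ is $W$-calibrable if and only if there is a measurable map $z\colon K\to W$ with $\dv z=\lambda$ in $\inte K$.
\end{lemma}
\begin{proof}
Given $z$, \eqref{Mollify} shows that $\lambda|E|\leq P_W(E)$ when $E$ is relatively compact in $\inte K$. The general case follows by shrinking $E$ towards an interior point of $K$.

Conversely, suppose $K$ is calibrable and let $u\in C_c^\infty(\inte K)$. Apply the coarea formula to $u+c1_K$, where $c$ is so large that this function is nonnegative. The terms involving $c$ cancel, leaving $\lambda\int u\leq\int h_W(-\nabla u)$. By the Hahn--Banach theorem, the functional $-\nabla u\mapsto\lambda\int u$ extends to a linear functional on $L^1(K;\R^n)$ dominated by $\xi\mapsto\int h_W(\xi)$. The extension is represented by the required field $z$.
\end{proof}

For $\lambda>0$ put
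\begin{equation*}
\Phi_\lambda(E)=\lambda|E|-P_W(E).
\end{equation*}
We call a set $A$ \emph{$\lambda$-maximal} if $\Phi_\lambda(E)\leq\Phi_\lambda(A)$ for all $E\subset A$. For a convex body $K$ this is the condition $\Lambda_W(K)\leq\lambda$. If $A$ is $\lambda$-maximal and $\mu\geq\lambda$, then
\begin{equation}\label{Gain}
\Phi_\mu(A)-\Phi_\mu(E)\geq(\mu-\lambda)|A\setminus E|\quad\text{for all }E\subset A.
\end{equation}
In particular $A$ is $\mu$-maximal.

\begin{lemma}\label{BasicLem}
The following hold.
\begin{enumerate}
\item[$(i)$] Among the subsets of a set $A$ there is a largest maximiser $A^\lambda$ of $\Phi_\lambda$. It is $\lambda$-maximal and contains every $\lambda$-maximal subset of $A$.
\item[$(ii)$] If a convex body $K$ is $\lambda$-maximal, so is $K+C$ for every nonempty compact convex set $C$.
\item[$(iii)$] Let $K_j\to K$ and $W_j\to W$ be convergent sequences of convex bodies, and let $\lambda_j\to\lambda>0$. If $\Lambda_{W_j}(K_j)\leq\lambda_j$ for all $j$, then $\Lambda_W(K)\leq\lambda$.
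\end{enumerate}
\end{lemma}
\begin{proof}
By compactness and lower semicontinuity there is a maximiser $A^\lambda$ of largest volume. If $F\subset A$ is $\lambda$-maximal, \eqref{Submod} gives
\begin{equation*}
\Phi_\lambda(F\cup A^\lambda)\geq\Phi_\lambda(A^\lambda)+\Phi_\lambda(F)-\Phi_\lambda(F\cap A^\lambda)\geq\Phi_\lambda(A^\lambda),
\end{equation*}
so $F\subset A^\lambda$. This proves $(i)$.

For $(ii)$, the set $(K+C)^\lambda$ contains each translate $K+c$ with $c\in C$. Countably many of these cover $\inte(K+C)=\inte K+C$.

For $(iii)$, assume $0\in\inte K$ and let $E\subset K$. For $0<\eps<1$ and large $j$ we have $(1-\eps)E\subset K_j$. Compare this set with $K_j$, let $j\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{Smooth approximation}\label{SmoothSec}

In this subsection and the next we assume $n\geq2$. We call a convex body $L$ \emph{smooth} if $h_L$ is $C^\infty$ away from the origin and
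\begin{equation*}
R_L(u)=D^2h_L(u)|_{u^\perp}
\end{equation*}
is positive definite for every unit vector $u$. The second fundamental form of $\partial L$ at the point with outer normal $u$ is $R_L(u)^{-1}$. If $L$ and $W$ are smooth, the anisotropic mean curvature of $L$ is
\begin{equation*}
H_L=\tr\big(R_WR_L^{-1}\big).
\end{equation*}
For a positive definite matrix $Q$, the function $R\mapsto\tr(QR^{-1})$ is convex and decreasing on positive definite matrices. Hence the set
\begin{equation}\label{MatrixSet}
\{R>0:\tr(QR^{-1})\leq\lambda\}
\end{equation}
is closed, convex, and stable under adding positive semidefinite matrices.

We write $\spt E$ for the support of the measure $1_E\,dx$.

\begin{lemma}\label{TouchLem}
Let $W$ be smooth, let $E$ be $\lambda$-maximal and let $y\in\spt E$. Suppose that $\rho$ is smooth near $y$, with $\rho(y)=0$ and $\nabla\rho(y)\neq0$, and that $\rho\leq0$ on $\spt E$ near $y$. Then
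\begin{equation*}
\tr\big(D^2h_W(\nabla\rho)\,D^2\rho\big)(y)\leq\lambda.
\end{equation*}
\end{lemma}
\begin{proof}
The left hand side is the divergence of $z=\nabla h_W(\nabla\rho)$, which takes values in $W$. Suppose that it exceeds $\lambda$. After subtracting a small multiple of $|x-y|^2$ from $\rho$, we find $\kappa>0$ and a ball $U$ centred at $y$ such that $\nabla\rho\neq0$ and $\dv z>\lambda$ on $U$, and $\rho\leq-\kappa|x-y|^2$ on $U\cap\spt E$.

For small $\eps>0$ the set $F=E\cap U\cap\{\rho>-\eps\}$ has positive measure and is relatively compact in $U$. For almost every such $\eps$, the Gauss--Green formula gives
\begin{align*}
\lambda|F|<\int_F\dv z&=\int_{\partial^*E\cap U\cap\{\rho>-\eps\}}z\cdot\nu_E-\int_{E\cap U\cap\{\rho=-\eps\}}h_W\Big(\frac{\nabla\rho}{|\nabla\rho|}\Big)\\
&\leq P_W(E)-P_W(E\setminus F).
\end{align*}
Thus $\Phi_\lambda(E\setminus F)>\Phi_\lambda(E)$, a contradiction.
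\end{proof}

The next two proofs transport this inequality to a convex hull and to Minkowski combinations. They are in the spirit of the viscosity method of Alvarez, Lasry and Lions \cite{ALL}.

\begin{prop}\label{HullProp}
Let $W$ be smooth and let $E$ be $\lambda$-maximal, with $|E|>0$. For every $\mu>\lambda$, the body $L=\conv(\spt E)$ is a limit of smooth bodies which contain $L$ and have anisotropic mean curvature at most $\mu$.
\end{prop}
\begin{proof}
By Aleksandrov's theorem and homogeneity, $h=h_L$ has a second order Taylor expansion at almost every unit vector $u$. Fix such a $u$, and let $R(u)\geq0$ be the Hessian on $u^\perp$. The point $y=\nabla h(u)$ is an exposed point of $L$, so it lies in $\spt E$.

Put $R'=R(u)+\eps I$ with $\eps>0$. If $y+w+au\in\spt E$ with $w\in u^\perp$ and $a\in\R$, then for all small $v\in u^\perp$ we have
\begin{equation*}
a+w\cdot v\leq h(u+v)-y\cdot(u+v)\leq\tfrac12R'v\cdot v.
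\end{equation*}
For small $w$ we may take $v=(R')^{-1}w$, and we get $a+\frac12(R')^{-1}w\cdot w\leq0$. Lemma \ref{TouchLem} now gives $\tr(R_W(u)(R')^{-1})\leq\lambda$. Letting $\eps\to0$, we find
\begin{equation}\label{AeIneq}
R(u)>0,\qquad\tr\big(R_W(u)R(u)^{-1}\big)\leq\lambda\quad\text{for almost every }u.
\end{equation}

Let $\zeta$ be a smooth probability density on $SO(n)$ supported near the identity, and put $\tilde h(u)=\int h(gu)\zeta(g)\,dg$. This is a support function, smooth away from the origin and close to $h$ on the sphere. Fatou's lemma, applied to the nonnegative second difference quotients of $h$, shows that
\begin{equation*}
D^2\tilde h(u)|_{u^\perp}\geq\int g^{-1}R(gu)g\;\zeta(g)\,dg
\end{equation*}
for every unit vector $u$. If the support of $\zeta$ is small enough, then $gR_W(u)g^{-1}\leq(\mu/\lambda)R_W(gu)$ on it, for all $u$. By \eqref{AeIneq}, almost all the matrices $g^{-1}R(gu)g$ then belong to the set \eqref{MatrixSet}, with $Q=R_W(u)$ and with $\mu$ in place of $\lambda$. Therefore so does $D^2\tilde h(u)|_{u^\perp}$.

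Thus $\tilde h$ defines a smooth body with mean curvature at most $\mu$. Adding a small ball preserves this bound and makes the body contain $L$.
\end{proof}

\begin{prop}\label{SweepProp}
Let $W$ and $L$ be smooth, with $H_L\leq\lambda$. If $L$ contains a $\lambda$-maximal set $E$ with $|E|>0$, then $L$ is $\lambda$-maximal.
\end{prop}
\begin{proof}
By Lemma \ref{BasicLem} $(iii)$ it is enough to treat $M=L+\eps B$ for $\eps>0$. Note that $H_M\leq\lambda$. The set $M^\lambda$ contains $E+a$ whenever $|a|\leq\eps$. By Fubini's theorem it therefore contains almost every point at distance less than $\eps$ from $\spt E$.

For $y\in\spt E\subset\inte M$, let $\tau_y(x)$ be the gauge function of $M-y$ evaluated at $x-y$. Put
\begin{equation*}
\tau=\min_{y\in\spt E}\tau_y.
\end{equation*}
The function $\tau$ is Lipschitz, and $\{\tau<1\}=\inte M$. On $O=\inte M\setminus\spt E$ it is locally semiconcave, because the functions $\tau_y$ have locally uniform $C^2$ bounds there. Almost everywhere on $O$ its gradient is the gradient of some $\tau_y$, so $|\nabla\tau|\geq1/\operatorname{diam}M$. Put $z=\nabla h_W(\nabla\tau)$. We claim that
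\begin{equation}\label{DivBound}
\dv z\leq\lambda\quad\text{on }O\text{, in the sense of distributions.}
\end{equation}

Let $x\in O$ be a point at which $\tau$ has a second order expansion, with Hessian $X$. Write $t=\tau(x)\in(0,1)$ and $x=(1-t)y+tk$, with $y\in\spt E$ and $k\in\partial M$. Then $\nabla\tau(x)=\beta\nu$, where $\beta>0$ and $\nu$ is the outer normal of $M$ at $k$. Near $k$, the boundary $\partial M$ consists of the points $k+w-\gamma(w)\nu$ with $w\in\nu^\perp$, where $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $D^2\gamma(0)=R_M(\nu)^{-1}$.

For $y'=y+w+a\nu$ near $y$, set
\begin{equation*}
\Delta(y')=w+\big((1-t)a-t\gamma(w)\big)\nu.
\end{equation*}
Then $x+\Delta(y')\in(1-t)y'+t\,\partial M$. Hence $\tau(x+\Delta(y'))\leq t$ if $y'\in\spt E$. It follows that, for each $\kappa>0$, the smooth function
\begin{equation*}
\rho=\beta\,\nu\cdot\Delta+\tfrac12(X-\kappa I)\Delta\cdot\Delta
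\end{equation*}
is nonpositive on $\spt E$ near $y$. Its gradient at $y$ is $\beta(1-t)\nu$, and its Hessian on $\nu^\perp$ is $X|_{\nu^\perp}-\kappa I-\beta tR_M(\nu)^{-1}$. Applying Lemma \ref{TouchLem} and letting $\kappa\to0$, we obtain
\begin{equation}\label{Pointwise}
\tr\big(D^2h_W(\nabla\tau(x))X\big)\leq(1-t)\lambda+tH_M(\nu)\leq\lambda.
\end{equation}

Choose a smooth convex function $G$ on $\R^n$ which equals $h_W$ on a neighbourhood of $\{|p|\geq1/\operatorname{diam}M\}$. For instance, compose $h_W$ with a mollification of $s\mapsto\max(s,c)$, for small $c>0$. Let $\tau_j$ be mollifications of $\tau$. By semiconcavity, the functions
\begin{equation*}
\dv\nabla G(\nabla\tau_j)=\tr\big(D^2G(\nabla\tau_j)D^2\tau_j\big)
\end{equation*}
are locally uniformly bounded above on $O$. They converge almost everywhere to the left hand side of \eqref{Pointwise}, while $\nabla G(\nabla\tau_j)\to z$ boundedly and almost everywhere. Fatou's lemma gives \eqref{DivBound}.

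Now let $u$ be a mollification of $1_{M^\lambda}$ at a scale smaller than $\eps$, so that $u=1$ near $\spt E$. For small $s>0$ put $v=\min\{1,(1-\tau)_+/s\}$. The Lipschitz function $(v-u)_+$ vanishes outside $O$, so it can be used as a test function in \eqref{DivBound}. On $O$ we have $-z\cdot\nabla v=h_W(-\nabla v)$ and $-z\cdot\nabla u\leq h_W(-\nabla u)$. Therefore
\begin{equation*}
\int h_W\big(-\nabla\max\{u,v\}\big)\leq\int h_W(-\nabla u)+\lambda\int(v-u)_+.
\end{equation*}
Let $s$ and the mollification scale tend to zero. Then $\max\{u,v\}\to1_M$ in $L^1$, and lower semicontinuity together with \eqref{Mollify} gives
\begin{equation*}
P_W(M)\leq P_W(M^\lambda)+\lambda|M\setminus M^\lambda|.
\end{equation*}
So $M$ itself maximises $\Phi_\lambda$ among its subsets.
\end{proof}

We return to an arbitrary Wulff shape $W$, and fix smooth bodies $W_j\supset W$ converging to $W$.

\begin{cor}\label{ApproxCor}
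Let $E$ be $\lambda$-maximal, with $|E|>0$, and put $L=\conv(\spt E)$.
\begin{enumerate}
\item[$(i)$] For each $\mu>\lambda$ there are smooth bodies $L_j\to L$, defined for large $j$, whose mean curvature with respect to $W_j$ is at most $\mu$.
\item[$(ii)$] The body $L$ is $\lambda$-maximal. In particular, if $K$ is a convex body, then $K^\lambda$ is either null or a convex body.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $\mu'\in(\lambda,\mu)$, and let $E_j$ maximise $\mu'|\cdot|-P_{W_j}$ among the subsets of $E$. Since $P_{W_j}\geq P_W$, \eqref{Gain} gives
\begin{equation*}
(\mu'-\lambda)|E\setminus E_j|\leq\Phi_{\mu'}(E)-\Phi_{\mu'}(E_j)\leq P_{W_j}(E)-P_W(E)\longrightarrow0.
\end{equation*}
So $|E_j|>0$ for large $j$, and $\conv(\spt E_j)\to L$. Proposition \ref{HullProp}, applied to $E_j$ and $W_j$, provides bodies $L_j\supset E_j$ as in $(i)$.

By Proposition \ref{SweepProp} we have $\Lambda_{W_j}(L_j)\leq\mu$. Lemma \ref{BasicLem} $(iii)$ gives $\Lambda_W(L)\leq\mu$ for every $\mu>\lambda$, so $L$ is $\lambda$-maximal. When $E=K^\lambda$ we have $L\subset K$, and so $L\subset K^\lambda$ by Lemma \ref{BasicLem} $(i)$.
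\end{proof}

\subsection{Mixed area measures}\label{MeasureSec}

Mixed area measures of compact convex sets are nonnegative, symmetric, translation invariant, Minkowski multilinear and weakly continuous (\cite{Schneider}, Section 5.1). Their restriction to an open subset of the sphere depends only on the support functions there. They satisfy
\begin{equation*}
nV_n(C,K_1,\ldots,K_{n-1})=\int h_C\,dS(K_1,\ldots,K_{n-1}).
\end{equation*}
We extend them by linearity to differences of support functions. When $K$ and $W$ are smooth,
\begin{equation}\label{Density}
m_\lambda(K)=(\lambda-H_K)\det(R_K)\,\sigma,
\end{equation}
where $\sigma$ is the surface measure of the sphere.

\begin{cor}\label{ConvexCor}
If $K_0$ and $K_1$ are $\lambda$-maximal convex bodies, then
\begin{equation*}
m_\lambda\big((1-s)K_0+sK_1\big)\geq0\quad\text{for }0\leq s\leq1.
\end{equation*}
\end{cor}
\begin{proof}
Fix $\mu>\lambda$ and approximate both bodies as in Corollary \ref{ApproxCor} $(i)$, using the same sequence $W_j$. By the convexity of \eqref{MatrixSet}, the Minkowski combinations of the approximating bodies also have mean curvature at most $\mu$. Use \eqref{Density}, and let first $j\to\infty$ and then $\mu\to\lambda$.
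\end{proof}

For a difference of support functions $\psi$, put
\begin{equation*}
t_\lambda(K;\psi)=\lambda\,S(K[n-2],\psi)-(n-2)\,S(K[n-3],W,\psi),
\end{equation*}
where the second term is absent if $n=2$. If $K_s$ is a family of bodies with $h_{K_s}=h_{K_0}+s\psi$, multilinearity gives
\begin{equation}\label{Derivatives}
\frac{d}{ds}\Phi_\lambda(K_s)=\int\psi\,dm_\lambda(K_s),\qquad\frac{d}{ds}m_\lambda(K_s)=(n-1)\,t_\lambda(K_s;\psi).
\end{equation}

Let $e$ be a unit vector. The projection formula (\cite{Schneider}, Theorem 5.3.1) states that
\begin{equation*}
nV_n([0,e],K_1,\ldots,K_{n-1})=V_{n-1}(K_1|e^\perp,\ldots,K_{n-1}|e^\perp).
\end{equation*}
It yields
\begin{align}
\Phi_\lambda(K|e^\perp)&=\frac12\int|e\cdot u|\,dm_\lambda(K)(u),\label{ShadowVol}\\
m_\lambda(K|e^\perp)&=(n-1)\,t_\lambda(K;h_{[0,e]})\qquad(n\geq3).\label{ShadowMeas}
\end{align}
The second identity is checked by integrating support functions against both sides.

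We say that $K$ is \emph{$\lambda$-elliptic} if either $n=2$, or $n\geq3$ and $m_\lambda(K|e^\perp)\geq0$ for every unit vector $e$.

\begin{prop}\label{EllipticProp}
Let $K$ be $\lambda$-elliptic.
\begin{enumerate}
\item[$(i)$] We have $t_\lambda(K;h_B)\geq0$.
\item[$(ii)$] If $\psi$ is a difference of support functions, with compact support in an open hemisphere, then $\int\psi\,dt_\lambda(K;\psi)\leq0$.
\end{enumerate}
\end{prop}
\begin{proof}
After a rotation we can work in the hemisphere $u_n>0$. Put $d=n-1$, and identify a $1$-homogeneous function $\varphi$ with the function $\varphi(x,1)$ on $\R^d$. For smooth bodies, and $\varphi$ compactly supported in the hemisphere, we have
\begin{equation*}
\int\varphi\,dS(K_1,\ldots,K_d)=\int_{\R^d}\varphi\;\mathsf D\big(D^2h_{K_1},\ldots,D^2h_{K_d}\big)\,dx,
\end{equation*}
where $\mathsf D$ is the mixed discriminant. By approximation, mixed area measures correspond in the same way to mixed Monge--Amp\`ere measures on $\R^d$. The latter are defined for all differences of convex functions, and are weakly continuous under locally uniform convergence of convex functions. Write $T(f)$ for the measure on $\R^d$ corresponding to $t_\lambda(K;f)$.

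Put $T^{ij}=T(x_ix_j/2)$. For smooth $f$ we have
\begin{equation}\label{MatrixMeasure}
T(f)=\sum_{i,j}\partial_i\partial_jf\;T^{ij},\qquad\sum_j\partial_jT^{ij}=0.
\end{equation}
Indeed, for smooth $K$ and $W$ the first identity is the linearity of $\mathsf D$. The second is the polarisation of the fact that the cofactor matrix of a Hessian is divergence free. Both pass to weak limits.

We claim that the matrix of measures $(T^{ij})$ is positive semidefinite. For $n=2$ it is $\lambda\,dx$. Let $n\geq3$ and $\xi\in\R^d$. On the open set $\{|\xi\cdot x|<r\}$ we have
\begin{equation*}
(\xi\cdot x)^2+r^2=\int_{-r}^r|\xi\cdot x-s|\,ds.
\end{equation*}
Each function $|\xi\cdot x-s|$ corresponds to the support function of a segment. So $T(|\xi\cdot x-s|)\geq0$, by \eqref{ShadowMeas} and ellipticity. Taking limits of Riemann sums, we get $\sum\xi_i\xi_jT^{ij}\geq0$, as claimed.

Now $(i)$ follows from \eqref{MatrixMeasure}. For $(ii)$, let $\psi_k$ be mollifications of $\psi$ on $\R^d$. By \eqref{MatrixMeasure},
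\begin{equation*}
\int\psi_k\,dT(\psi_k)=-\sum_{i,j}\int\partial_i\psi_k\,\partial_j\psi_k\,dT^{ij}\leq0.
\end{equation*}
The functions $\psi_k$ converge uniformly and have supports in a fixed compact set. They are differences of locally uniformly convergent convex functions, so we can pass to the limit.
\end{proof}

We deduce a comparison principle, modelled on that of Bedford and Taylor \cite{BT}.

\begin{cor}\label{CompareCor}
Let $A$ and $E$ be convex bodies such that $A_s=(1-s)E+sA$ is $\lambda$-elliptic for all $s\in[0,1]$. Suppose that $\psi=(h_A-h_E)_+$ has compact support in an open hemisphere. Then
\begin{equation*}
\int\psi\,dm_\lambda(A)\leq\int\psi\,dm_\lambda(E).
\end{equation*}
\end{cor}
\begin{proof}
We have $\psi=h_{\conv(A\cup E)}-h_E$, and $\psi=h_A-h_E$ on the open set $\{\psi>0\}$. By locality and \eqref{Derivatives},
\begin{equation*}
\int\psi\,d\big(m_\lambda(A)-m_\lambda(E)\big)=(n-1)\int_0^1\!\!\int\psi\,dt_\lambda(A_s;\psi)\,ds.
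\end{equation*}
The right hand side is nonpositive by Proposition \ref{EllipticProp} $(ii)$.
\end{proof}

The last ingredient is one half of an Euler--Lagrange equation.

\begin{lemma}\label{EulerLem}
Suppose that $K$ and $E=K^\lambda$ are convex bodies. Let $\psi\geq0$ be a continuous function on the sphere with compact support in $\{h_E<h_K\}$. Then $\int\psi\,dm_\lambda(E)\leq0$.
\end{lemma}
\begin{proof}
Let $E_s$ be the set of points $x$ with $x\cdot u\leq h_E(u)+s\psi(u)$ for all unit vectors $u$. For small $s>0$ we have $E\subset E_s\subset K$, and $E_s\to E$ as $s\to0$. Aleksandrov's variational lemma (\cite{Schneider}, Section 7.5) gives
\begin{equation*}
|E_s|-|E|=s\int\psi\,dS(E[n-1])+o(s).
\end{equation*}
Since $h_{E_s}-h_E\leq s\psi$, we also have
\begin{align*}
P_W(E_s)-P_W(E)&=\sum_{i=0}^{n-2}\int(h_{E_s}-h_E)\,dS(E_s[i],E[n-2-i],W)\\
&\leq s(n-1)\int\psi\,dS(E[n-2],W)+o(s).
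\end{align*}
The claim follows from $\Phi_\lambda(E_s)\leq\Phi_\lambda(E)$.
\end{proof}

\subsection{The criterion}

We can now state and prove the full form of Theorem \ref{MainThmIntro}.

\begin{thm}\label{MainThm}
Let $K,W\subset\R^n$ be convex bodies and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $\Lambda_W(K)\leq\lambda$.
\item[$(b)$] $\Phi_\lambda(K)\geq0$ and, if $n\geq2$, $m_\lambda(K+C)\geq0$ for every nonempty compact convex set $C$.
\item[$(c)$] $\Phi_\lambda(K)\geq0$, and $m_\lambda(K|V)\geq0$ for every subspace $V$ with $2\leq\dim V\leq n$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $(a)\Rightarrow(b)$ follows from Lemma \ref{BasicLem} $(ii)$ and Corollary \ref{ConvexCor}.

For $(b)\Rightarrow(c)$ we may assume $n\geq3$. By \eqref{Derivatives} and \eqref{ShadowMeas},
\begin{equation*}
m_\lambda(K+C+s[0,e])=m_\lambda(K+C)+s\,m_\lambda\big((K+C)|e^\perp\big).
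\end{equation*}
Letting $s\to\infty$, we see that the second condition in $(b)$ passes from $K$ to $K|e^\perp$. Iterating gives $(c)$.

We prove $(c)\Rightarrow(a)$ by induction on $n$. For $n=1$, every $E\subset K$ of positive measure has $P_W(E)\geq P_W(K)$, and the claim is clear. Let $n\geq2$. By \eqref{ShadowVol}, condition $(c)$ passes to hyperplane projections. The inductive hypothesis therefore gives, for every $\mu>0$:
\begin{equation}\label{Shadows}
\text{if a body $L$ satisfies $(c)$ for $\mu$, then every $L|e^\perp$ is $\mu$-maximal.}
\end{equation}

Assume that $K$ satisfies $(c)$, and put $K_\delta=K+\delta B$ for $\delta\geq0$. By \eqref{Shadows} and Lemma \ref{BasicLem} $(ii)$, the hyperplane projections of $K_\delta$ are $\lambda$-maximal. So $K_\delta$ is $\lambda$-elliptic, by Corollary \ref{ConvexCor} when $n\geq3$. Proposition \ref{EllipticProp} $(i)$ and \eqref{Derivatives} now give $m_\lambda(K_\delta)\geq m_\lambda(K)\geq0$, and then $\Phi_\lambda(K_\delta)\geq\Phi_\lambda(K)\geq0$. Fix $\mu>\lambda$. We obtain
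\begin{equation}\label{Strict}
m_\mu(K_\delta)\geq(\mu-\lambda)\,\delta^{n-1}\sigma,\qquad\Phi_\mu(K_\delta)>0.
\end{equation}

Let $E_\delta=(K_\delta)^\mu$. It is a convex body, by \eqref{Strict} and Corollary \ref{ApproxCor}. Put
\begin{equation*}
\eta(\delta)=\max_{|u|=1}\big(h_{K_\delta}(u)-h_{E_\delta}(u)\big)\geq0,
\end{equation*}
so that $K_\delta$ is $\mu$-maximal if and only if $\eta(\delta)=0$. Lemma \ref{BasicLem} shows that $E_\delta+sB\subset E_{\delta+s}$ for $s\geq0$. Hence $\eta$ is nonincreasing.

\emph{Step 1: for $\delta>0$, either $\eta(\delta)=0$ or $\eta(\delta)\geq\delta$.} Suppose that $0<\eta(\delta)<\delta$, and let the maximum be attained at $u_0$. Put $r=\delta-\eta(\delta)>0$. On the sphere we have $h_{E_\delta}\geq h_K+r$, with equality at $u_0$. For $\eps>0$ consider
\begin{equation*}
A=K_{r/2}+\Big(\frac r2+\eps\Big)u_0,\qquad\psi=(h_A-h_{E_\delta})_+.
\end{equation*}
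Then $\psi(u_0)=\eps$, and $\psi$ vanishes outside the cap $\{u\cdot u_0>r/(r+2\eps)\}$. For small $\eps$, the closure of this cap lies in an open hemisphere and in the open set $\{h_{E_\delta}<h_{K_\delta}\}$.

The body $E_\delta$ is $\mu$-maximal, so it satisfies $(c)$ for $\mu$ by the implications already proved. By \eqref{Shadows} its hyperplane projections are $\mu$-maximal. So are those of $A$, which is a translate of $K_{r/2}$. Hence all the bodies $(1-s)E_\delta+sA$ are $\mu$-elliptic; for $n\geq3$ this is Corollary \ref{ConvexCor}, applied in each hyperplane. Combining \eqref{Strict}, Corollary \ref{CompareCor} and Lemma \ref{EulerLem}, we get
\begin{equation*}
0<\int\psi\,dm_\mu(A)\leq\int\psi\,dm_\mu(E_\delta)\leq0,
\end{equation*}
a contradiction.

\emph{Step 2: $\eta(\delta)=0$ for all $\delta>0$.} By Step 1 and monotonicity, $\eta(\delta)=0$ for $\delta>\eta(0)$. Let $\delta_0$ be the infimum of the positive zeros of $\eta$, and suppose that $\delta_0>0$.

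The bodies $E_\delta$ increase to a convex body $E\subset K_{\delta_0}$ as $\delta\uparrow\delta_0$. By Lemma \ref{BasicLem} $(iii)$, both $E$ and $K_{\delta_0}$ are $\mu$-maximal. By Step 1, the nonnegative function $\varphi=h_{K_{\delta_0}}-h_E$ has maximum at least $\delta_0$ on the sphere. Since $\Phi_\mu(E_\delta)\geq\Phi_\mu(K_\delta)$, in the limit $\Phi_\mu(E)\geq\Phi_\mu(K_{\delta_0})$. On the other hand, \eqref{Derivatives} gives
\begin{equation*}
\Phi_\mu(K_{\delta_0})-\Phi_\mu(E)=\int_0^1\!\!\int\varphi\,dm_\mu\big((1-s)E+sK_{\delta_0}\big)\,ds.
\end{equation*}
The inner integral is a polynomial in $s$. It is nonnegative on $[0,1]$ by Corollary \ref{ConvexCor}, and positive at $s=1$ by \eqref{Strict}. This is a contradiction.

Thus $K_\delta$ is $\mu$-maximal for all $\delta>0$ and $\mu>\lambda$. Lemma \ref{BasicLem} $(iii)$ gives $(a)$.
\end{proof}

\section{Polytopes}\label{PolySec}

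Here we evaluate condition $(c)$ of Theorem \ref{MainThm} for a polytope. Write $L^u$ for the face of a convex body $L$ exposed by $u$. The mixed area measure of polytopes $L_1,\ldots,L_k$ in a space of dimension $k+1$ is concentrated on the facet normals of their sum, and its mass at $u$ is $V_k(L_1^u,\ldots,L_k^u)$ (\cite{Schneider}, Section 5.1).

\begin{lemma}\label{CompatLem}
If $K$ is a polytope and $\Lambda_W(K)<\infty$, then $W$ is compatible with $K$.
\end{lemma}
\begin{proof}
We may assume $n\geq2$. Let $\lambda=\Lambda_W(K)$. In a plane, the area measure of a body with support function $h$ is $h''+h$. So, for $\dim V=2$, the inequality $m_\lambda(K|V)\geq0$ says that $\lambda h_K-h_W$ is convex on $V$. This holds for all planes $V$ by Theorem \ref{MainThm}, so $\lambda h_K-h_W$ is subadditive, hence convex, on $\R^n$. On a normal cone of $K$ the function $h_K$ is linear, and so $h_W$ is both concave and convex there.
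\end{proof}

\begin{thm}\label{PolyThm}
Let $K\subset\R^n$ be an $n$-dimensional polytope and let $W$ be a convex body. If $W$ is not compatible with $K$, then $\Lambda_W(K)=\infty$. Otherwise
\begin{equation*}
\Lambda_W(K)=\max\{\slope(F):F\text{ is a face of }K,\ 1\leq\dim F\leq n\}.
\end{equation*}
\end{thm}
\begin{proof}
By Lemma \ref{CompatLem} we may assume compatibility. The inequality $\Phi_\lambda(K)\geq0$ is equivalent to $\slope(K)\leq\lambda$. We show that the remaining part of condition $(c)$ holds if and only if all proper faces have slope at most $\lambda$.

Let $V$ be a subspace of dimension $k+1\geq2$. The polytopes $K|V$ and $K|V+W|V$ have the same normal fan. So $m_\lambda(K|V)$ is concentrated on the facet normals $u\in V$ of $K|V$. For such a $u$ put $F=K^u$. The faces of $K|V$ and $W|V$ exposed by $u$ are $F|V$ and $W_F|V$. If $\dim F=k$, the projection is injective on the affine hull of $F$. Since slopes are affine invariants, in this case
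\begin{equation}\label{Atom}
m_\lambda(K|V)(\{u\})=\vol_k(F|V)\big(\lambda-\slope(F)\big).
\end{equation}

Suppose that $(c)$ holds, and let $F$ be a face of dimension $k$, with $1\leq k\leq n-1$. Choose a unit vector $u$ with $K^u=F$, and let $V$ be spanned by $u$ and $F-F$. Then \eqref{Atom} gives $\slope(F)\leq\lambda$.

Conversely, suppose that all proper faces have slope at most $\lambda$. For $V$ in a dense subset of the Grassmannian, the projection to $V$ has maximal rank on the affine hull of every face. A face with $k$-dimensional image then has dimension $k$, and \eqref{Atom} shows that $m_\lambda(K|V)\geq0$. By weak continuity this holds for all $V$.
\end{proof}

No dimension can be left out of the maximum, even if $K$ and $W$ are simple and have the same normal fan.

\begin{exm}\label{SharpExm}
Fix $1\leq k\leq n-1$. For $a,c>0$ put
\begin{equation*}
K(a,c)=\Big\{(x,y)\in\R_{\geq0}^k\times\R_{\geq0}^{n-k}:\ \sum_jy_j\leq c,\ \sum_ix_i\leq a+\sum_jy_j\Big\}.
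\end{equation*}
This polytope is combinatorially a product of two simplices. Its normal fan does not depend on $(a,c)$, and its vertices are linear in $(a,c)$. Choose $\theta$ with $(k-1)\theta<n<k\theta$, and let $K=K(a,1)$ and $W=K(\theta a,1)$. Then
\begin{equation*}
K+sW=K\big(a(1+s\theta),1+s\big).
\end{equation*}
A $j$-face contained in the $k$-simplex $K\cap\{y=0\}$ has slope $j\theta$. The volume of any other $j$-face of $K(a,c)$ is a homogeneous polynomial of degree $j$ in $(a,c)$ which does not vanish at $(0,1)$. Its slope therefore tends to $j$ as $a\to0$. In particular $\slope(K)\to n$.

For small $a$ there is thus exactly one face with larger slope than $K$, and it has dimension $k$. So $K$ is not $W$-calibrable. If $k\leq n-2$, we nevertheless have $m_\lambda(K)\geq0$ for $\lambda=P_W(K)/|K|$.
\end{exm}

\section{Facets of crystals}\label{FacetSec}

In this Section we prove Theorem \ref{FacetThmIntro}. Let $\cW\subset\R^{n+1}$ be a polyhedral Wulff shape, and let $\cK$ be a polytope with the same normal fan. To a facet $F$ of $\cK$ corresponds a parallel facet $\cW_F$ of $\cW$. We translate both into the same copy of $\R^n$.

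Following \cite{BNP01}, the facet $F$ is \emph{calibrable} if it carries a Cahn--Hoffman field with constant tangential divergence. Since $\cK$ is convex, this means a field $z\colon F\to\cW_F$ with constant divergence and with normal trace $h_{\cW_F}(\nu_F)$ on the relative boundary of $F$.

\begin{cor}\label{FacetCor}
A facet $F$ of $\cK$ is calibrable if and only if $\slope(G)\leq\slope(F)$ for every face $G\subset F$ of positive dimension.
\end{cor}
\begin{proof}
The normal trace of a field with values in $\cW_F$ and constant divergence is at most $h_{\cW_F}(\nu_F)$. By the divergence theorem, equality holds almost everywhere if and only if the constant is $P_{\cW_F}(F)/|F|$. So, by Lemma \ref{CalibLem}, the facet is calibrable if and only if it is $\cW_F$-calibrable as a convex body in $\R^n$. The slope of $G$ is the same for the pairs $(F,\cW_F)$ and $(\cK,\cW)$, and Theorem \ref{PolyThm} applies.
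\end{proof}

Finally we determine the simple facet types for which the test can never fail.

\begin{thm}\label{ProductThm}
Let $W\subset\R^n$ be a simple $n$-dimensional polytope. Every polytope with the normal fan of $W$ is $W$-calibrable if and only if $W$ is affinely equivalent to a product of simplices.
\end{thm}
\begin{proof}
Suppose that $W=\prod_i\Delta_i$ is a product of simplices. A polytope with the same fan is a translate of $\prod_ia_i\Delta_i$ with $a_i>0$. A product of faces of dimensions $k_i$ has slope $\sum_ik_i/a_i$, which is largest for the whole polytope. So Theorem \ref{PolyThm} gives calibrability.

For the converse, let $u_1,\ldots,u_N$ be the facet normals of $W$. For $h\in\R^N$ put
\begin{equation*}
K(h)=\{x:x\cdot u_i\leq h_i\text{ for all }i\}.
\end{equation*}
The set $\mathcal E$ of those $h$ for which $K(h)$ has nonempty interior is open and convex, and $K(h)$ varies continuously on it. Let $\mathcal A\subset\mathcal E$ be the set where $K(h)$ has the normal fan of $W$. It is nonempty, and it is open because $W$ is simple.

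We claim that $\mathcal A$ is closed in $\mathcal E$. Let $h^{(j)}\in\mathcal A$ converge to $h\in\mathcal E$. By assumption $\Lambda_W(K(h^{(j)}))$ equals $P_W(K(h^{(j)}))/|K(h^{(j)})|$, which is bounded. So $\Lambda_W(K(h))<\infty$ by Lemma \ref{BasicLem} $(iii)$, and the fan of $K(h)$ refines that of $W$ by Lemma \ref{CompatLem}. The opposite refinement holds too, since $h_{K(h)}$ is a limit of functions which are linear on the normal cones of $W$. This proves the claim, and so $\mathcal A=\mathcal E$.

Call $I\subset\{1,\ldots,N\}$ a circuit if $(u_i)_{i\in I}$ is a minimal linearly dependent family. Suppose that the linear relation on a circuit $I$ has coefficients of both signs. Then some $x$ satisfies $x\cdot u_i<0$ for all $i\in I$. Taking $h_i=0$ on $I$ and $h_i=1$ elsewhere, we obtain a point $h\in\mathcal E=\mathcal A$. The facets of the simple polytope $K(h)$ indexed by $I$ then pass through the origin and have dependent normals, which is impossible. So the relation on each circuit can be taken with positive coefficients.

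Distinct circuits are disjoint. Indeed, suppose that two of them contain $i$, and normalise their positive relations $a,b$ so that $a_i=b_i$. There is a circuit relation whose nonzero coefficients have the same signs as the corresponding coefficients of $a-b$ (see \cite{Ziegler}, Chapter 6). Its coefficients all have one sign, so its support is a proper subset of the support of $a$ or of $b$. This contradicts minimality.

Every index lies in a circuit, since the facet normals of a polytope satisfy a relation with positive coefficients. As circuit relations span all relations, $\R^n$ is the direct sum of the spans of the circuits. In each summand the vectors $u_i$ are the facet normals of a simplex. Hence $W$ is affinely equivalent to a product of simplices.
\end{proof}

\end{document}
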